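# The universality spectrum: consistency of a single universal model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\lambda=\lambda^{<\lambda}\ge\aleph_0$ we force $2^\lambda$ to be large while there is a universal model in $\lambda^+$ for the triangle-free graphs, for the $K_n$-free graphs, for $T^*_{\rm feq}$, and for every NSOP$_1$ theory of cardinality $<\lambda$. For triangle-free graphs we also show that a $\lambda^+$-c.c. forcing over GCH cannot do this in a regular cardinal of $[\lambda^{++},2^\lambda)$.

## §0 Introduction

When $2^\lambda=\lambda^+$, every complete theory of cardinality $\le\lambda$ has a universal model in $\lambda^+$. When $2^\lambda>\lambda^+$, the theory matters. There may still be a universal graph ([Sh175], [Sh175a]), and Mekler [M] extended this in $\aleph_1$ to relational classes with a strong form of 3-amalgamation.

For triangle-free graphs and $T_{\rm feq}$, Shelah [Sh457, §§4, 5] obtained a jointly universal family of $\lambda^{++}$ models. Simple theories were added in [Sh500]. Džamonja and Shelah [DjSh614] corrected the proof and included $\lambda=\aleph_0$. To our knowledge $\lambda^{++}$ has remained the best bound for these classes; see the introduction of [Sh1164], and [PoSh], where further work on them is announced. We lower the bound to $1$.

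**0.1 Theorem.** Assume $\lambda=\lambda^{<\lambda}\ge\aleph_0$, $2^\lambda=\lambda^+$ and $\mathfrak b_{\lambda^+}=2^{\lambda^+}=\chi$. *Then* some $\lambda$-complete $\lambda^+$-c.c. forcing of cardinality $\chi$ forces that $2^\lambda=\chi$ and that each of the following has a universal model in $\lambda^+$:

- (a) the $K_n$-free graphs for each $n\ge3$, and more generally all the binary free amalgamation classes of 4.1;
- (b) $T^*_{\rm feq}$;
- (c) every complete NSOP$_1$ theory $T$ with $\aleph_0\le|T|<\lambda$, in particular every such simple theory.

Under GCH, for any regular $\lambda$ and regular $\chi\ge\lambda^{++}$, the assumptions can be forced without collapsing cardinals or adding $\lambda$-sequences [CuSh]. So it is consistent that there is a universal triangle-free graph in $\aleph_1$ and the continuum is arbitrarily large.

By Mutchnik [Mu] and Chernikov [Ch], NSOP$_1$ coincides with NSOP$_3$; our proofs do not use this. Some restriction on the theory is needed. Under suitable club guessing there are non-existence results for linear orders ([KjSh409], [Sh457, §3]), for SOP$_4$ theories [Sh500], and for an NSOP$_4$ theory [Sh-ol].

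From [Sh457] we take levelled approximations, the amalgamation of a tree of models, and the idea of ordering triangle-free graphs by witnessing common neighbours. Placing the image of a point well above the part of the forcing on which its diagram depends goes back to the constructions of universal graphs cited above. Here one tree of models serves the whole iteration. This rests on a choice of branches which keeps different embeddings from interfering (3.9), on the side conditions in 4.2, and on a cube lemma for Kim-independence (4.5).

The non-existence result is in §2, the abstract consistency result in §3, and the applications in §4.

## §1 Conventions

**1.1 Notation.** Throughout, $\lambda=\lambda^{<\lambda}$, and *small* means of cardinality $<\lambda$. A *short chain* is a well-ordered increasing sequence taking fewer than $\lambda$ values. In forcing, $p\le q$ means that $q$ is stronger.

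Given fewer than $\mathfrak b_{\lambda^+}$ clubs of $\lambda^+$, some club is included in each of them modulo a bounded set. [Why? Dominate their next-point functions and take closure points.]

**1.2 Definition.** 1) A *class* $\mathbf K$, with its order $\le_{\mathbf K}$ and a model $M_*$, is one of the following:

- the models of a complete theory $T$ with infinite models, $|T|<\lambda$, under $\prec$; here $M_*$ is a fixed model of cardinality $|T|$;
- the models of a universal theory with amalgamation, in a finite, possibly many-sorted vocabulary without constants, under $\subseteq$; here $M_*$ is empty.

Embeddings are always $\le_{\mathbf K}$-embeddings.

2) $M\in\mathbf K$ is *levelled* if its universe is included in $M_*\cup(\lambda^+\times\lambda)$, for each $i$ its points in $M_*\cup(i\times\lambda)$ form a model $M{\restriction}i\le_{\mathbf K}M$, and $M{\restriction}0=M_*$. The point $(i,\xi)$ has *level* $i$, and ${\rm lev}(M)$ is the set of levels used.

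By taking a filtration, every model of cardinality $\le\lambda^+$ embeds into a levelled one.

## §2 Triangle-free graphs above $\lambda^+$

This section explains why 0.1 is stated for $\lambda^+$. It is not used later.

**2.1 Claim.** Assume

- (a) in $V$, $2^\lambda\le\lambda^{++}\le\mu$;
- (b) $W$ is a cardinal preserving $\lambda^+$-c.c. extension of $V$;
- (c) $(2^\lambda)^W>(\mu^\lambda)^V$.

*Then* in $W$, for every triangle-free graph $U$ on $\mu$, some triangle-free graph of cardinality $\lambda^{++}$ has no homomorphism into $U$.

*Proof.* Let $\mathcal C=([\lambda^{++}]^\lambda)^V$, a set of cardinality $\lambda^{++}$. For $C\in\mathcal C$, a *trace* on $C$ is a set
$$\{y\in C: B_y\text{ contains a common neighbour of }u,v\},$$
where $u,v\in U$ and $\langle B_y:y\in C\rangle\in V$ is a sequence in $[\mu]^{\le\lambda}$. By (c) we can choose $Y_C\subseteq C$ which is not a trace.

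Let $G$ have vertices $w_y$ $(y<\lambda^{++})$ and $a_C,b_C$ $(C\in\mathcal C)$. Join $w_y$ to $a_C$ and $b_C$ when $y\in Y_C$. Join $a_C$ to $b_{C'}$ when $Y_C\cap Y_{C'}=\emptyset$. Then $G$ is triangle-free. Suppose $f:G\to U$ is a homomorphism.

For $x\in U$ let $S_x$ be the set of $C$ such that $x$ is adjacent to $f(a_C)$ and $f(b_C)$. As $U$ is triangle-free, $Y_C\cap Y_{C'}\ne\emptyset$ for all $C,C'\in S_x$. Let $g(x)$ be a member of $S_x$, or $\emptyset$ if there is none. Thus $C\in S_x$ implies $g(x)\cap Y_C\neq\emptyset$.

By the chain condition there are functions $y\mapsto B_y$ and $x\mapsto g^*(x)$ in $V$, with values of cardinality $\le\lambda$, such that $f(w_y)\in B_y$ and $g(x)\subseteq g^*(x)$. Put $\varphi(y)=\bigcup_{x\in B_y}g^*(x)$. A set mapping on $\lambda^{++}$ with values of cardinality $\le\lambda$ has a free set of full size [Ha]. So some $C\in\mathcal C$ satisfies $\varphi(y)\cap C\subseteq\{y\}$ for all $y\in C$.

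If $y\in Y_C$, then $f(w_y)\in B_y$ is a common neighbour of $f(a_C),f(b_C)$. Conversely, if $y\in C$ and $x\in B_y$ is such a common neighbour, then $\emptyset\ne g(x)\cap Y_C\subseteq\{y\}$. So $Y_C$ is a trace, a contradiction. $\square_{2.1}$

**2.2 Conclusion.** In the model of 0.1 obtained from GCH, there is a universal triangle-free graph in $\lambda^+$, and there is none in any regular $\mu\in[\lambda^{++},2^\lambda)$.

## §3 The consistency of a single universal model

**3.1 Definition.** An *embedding system* for $\mathbf K$ is a pair $\mathbf s=(\mathbb K,\mathbb E)$ of nonempty partial orders of the following kind.

The members of $\mathbb K$ are small levelled models, and $F\le F'$ implies $F\le_{\mathbf K}F'$.

The members of $\mathbb E$ are tuples $e=(A_e,F_e,f_e,\Sigma_e)$. Here $A_e,F_e\in\mathbb K$, the map $f_e:A_e\to F_e$ is a level preserving embedding over $M_*$, and $\Sigma_e$ is a small set of side data, each attached to a level of $F_e$. We put ${\rm lev}(e)={\rm lev}(F_e)$ and take restrictions and unions componentwise. If $e\le e'$, then $A_e\le A_{e'}$, $F_e\le F_{e'}$, $f_e\subseteq f_{e'}$ and $\Sigma_e\subseteq\Sigma_{e'}$.

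We demand:

- (a) Both orders are closed under restrictions, $x{\restriction}i\le x$, and $x\le y$ implies $x{\restriction}i\le y{\restriction}i$. For each $i<\lambda^+$ at most $\lambda$ members satisfy $x=x{\restriction}i$. We write $0$ for the least member $x{\restriction}0$.
- (b) In both orders, the union of a short chain is its least upper bound.
- (c) If $F_e\le F\in\mathbb K$, there is $e'\ge e$ with $F_{e'}=F$ and $A_{e'}=A_e$.
- (d) Suppose $e\in\mathbb E$ and $A\in\mathbb K$ have levels $\le i$, and $e'\in\mathbb E$ has levels $<i$. Suppose $e{\restriction}i\le e'$, $A_e\le A$ and $A{\restriction}i=A_{e'}$. *Then* there is $e''\ge e$, with levels $\le i$, such that $e''{\restriction}i=e'$ and $A_{e''}=A$.

So $A_e$ is a piece of the model being embedded, and $F_e$ is a piece of the target.

**3.2 Definition.** An *ideal* is a nonempty directed $\Gamma\subseteq\mathbb K$ closed under restrictions and unions of short chains. Let $M_\Gamma=\bigcup\Gamma$. The system *covers* $\mathbf K$ if, in every $\lambda$-complete $\lambda^+$-c.c. extension, every model in $\mathbf K$ of cardinality $\le\lambda^+$ embeds into some $M_\Gamma$.

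**3.3 Main Lemma.** Suppose that

- (A) $2^\lambda=\lambda^+$ and $\mathfrak b_{\lambda^+}=2^{\lambda^+}=\chi$;
- (B) $\mathcal S$ is a set of at most $\lambda$ embedding systems, each covering its class.

*Then* some $\lambda$-complete $\lambda^+$-c.c. forcing $P$ of cardinality $\chi$ forces that $2^\lambda=\chi$ and that each of these classes has a universal model in $\lambda^+$.

We prove this through Facts 3.4–3.11.

**3.4 Fact.** In an embedding system:

1) If $F$ has levels $\le i$, $F'$ has levels $<i$ and $F{\restriction}i\le F'$, then some $F''\ge F$ with levels $\le i$ has $F''{\restriction}i=F'$.

2) If $A_e\le A$, then some $e^+\ge e$ has $A_{e^+}=A$ and ${\rm lev}(e^+)\subseteq{\rm lev}(e)\cup{\rm lev}(A)$.

3) Clause (d) remains true with $A_{e'}\le A$ in place of $A{\restriction}i=A_{e'}$ and $e'\le e''$ in place of $e''{\restriction}i=e'$.

*Proof.* 1) By (c), choose $e\ge0$ and $e'\ge e{\restriction}i$ with $F_e=F$, $F_{e'}=F'$ and $A_e=A_{e'}=0$. Apply (d).

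2) Choose increasing $e_j\ge e{\restriction}j$ with levels $<j$ and $A_{e_j}=A{\restriction}j$. Use (d) when $j\in{\rm lev}(e)\cup{\rm lev}(A)$, make no change at other $j$, and take unions at limits.

3) Apply (2) to $e'$ and $A{\restriction}i$, and then apply (d). $\square_{3.4}$

**3.5 Definition.** 1) A *node* is a pair $t=(\mathbf s,\eta)$, where $\mathbf s\in\mathcal S$ and $\eta$ is a strictly increasing sequence of ordinals $<\lambda^+$ of length $i+1<\lambda^+$. Its *height* is ${\rm ht}(t)=i$ and its *time* is $\eta(i)$. Nodes with the same $\mathbf s$ are ordered by end extension. There are $\lambda^+$ nodes.

2) A *tree approximation* $\mathbf F$ assigns to each node $t$ a member $F_t$ of the $\mathbb K$ of its system, with levels $\le{\rm ht}(t)$, so that
$$s<t\ \Rightarrow\ F_s=F_t{\restriction}({\rm ht}(s)+1).$$
The node $t$ is *occupied* if ${\rm ht}(t)\in{\rm lev}(F_t)$. We require that fewer than $\lambda$ nodes be occupied. The order is pointwise.

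**3.6 Fact.** 1) Let $D$ be a downward closed set of nodes containing all the nodes occupied in $\mathbf F'$. Suppose $F_t\le F'_t$ for $t\in D$. Then $\mathbf F,\mathbf F'$ have a common extension which agrees with $\mathbf F'$ on $D$ and occupies only nodes occupied in $\mathbf F$ or $\mathbf F'$.

2) If $F_t\le F$ and $F$ has levels $\le{\rm ht}(t)$, then some extension of $\mathbf F$ has value $F$ at $t$, and all its newly occupied nodes are $\le t$.

*Proof.* 1) Define $F''_t$ for $t\notin D$ by induction on $i={\rm ht}(t)$. Let $H=\bigcup_{s<t}F''_s$, with $H=0$ if $i=0$. By 3.1(b), $F_t{\restriction}i\le H$. If $t$ is not occupied in $\mathbf F$, put $F''_t=H$. Otherwise apply 3.4(1) to $F_t$ and $H$.

2) Use (1) with $D=\{s:s\le t\}$ and $F'_s=F{\restriction}({\rm ht}(s)+1)$ on $D$. $\square_{3.6}$

**3.7 Definition.** We define $P_\gamma$ for $\gamma\le\chi$ by induction. At each $\alpha<\chi$ we choose

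- a system $\mathbf s_\alpha\in\mathcal S$ and a $P_\alpha$-name $\dot\Gamma_\alpha$ of an ideal of it;
- a strictly increasing $h_\alpha:\lambda^+\to\lambda^+$, with range $L_\alpha$;
- sets $X_\alpha(\ell)\in[\alpha]^{\le\lambda}$, increasing with $\ell\in L_\alpha$.

Let $t_\alpha(i)=(\mathbf s_\alpha,h_\alpha{\restriction}(i+1))$ and $\mathbf F[\alpha]=\bigcup_iF_{t_\alpha(i)}$.

1) A *precondition* is $p=(\mathbf F^p,\langle e^p_\alpha:\alpha<\gamma\rangle)$, where $e^p_\alpha$ is in the $\mathbb E$ of $\mathbf s_\alpha$, $F_{e^p_\alpha}\le\mathbf F^p[\alpha]$, and ${\rm supp}(p)=\{\alpha:e^p_\alpha\ne0\}$ is small. The order is coordinatewise. We pad shorter preconditions with zeros, and $p{\restriction}\alpha$ drops the coordinates $\ge\alpha$.

2) $p|\ell$ is the restriction of $p$ to times $<\ell$. That is, from $F^p_t$ we delete the levels ${\rm ht}(s)$ for $s\le t$ of time $\ge\ell$, and $e^p_\alpha$ is replaced by its restriction $e^p_\alpha|\ell$ to the levels $i$ with $h_\alpha(i)<\ell$. In $p|(X,\ell)$ we also replace the coordinates outside $X$ by $0$. We say $p$ *lives on* $(X,\ell)$ if $p=p|(X,\ell)$.

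3) $p$ *certifies $A$ at $\alpha$* if for each $i\in{\rm lev}(A)$ there is $d\in P_\alpha$, living on $(X_\alpha(h_\alpha(i)),h_\alpha(i))$, such that $d\le p$ and $d\Vdash A{\restriction}(i+1)\in\dot\Gamma_\alpha$.

4) $P_\gamma$ is the set of preconditions $p$ which certify $A_{e^p_\alpha}$ at $\alpha$ for every $\alpha<\gamma$.

5) $(X,\ell)$ is *closed* if $X_\beta(m)\subseteq X$ whenever $\beta\in X$ and $m\in L_\beta\cap\ell$.

6) A *path from $\alpha$ after $\delta$* is a sequence $(\alpha_0,\ell_0),\dots,(\alpha_n,\ell_n)$, $n\ge0$, such that
$$\alpha_0=\alpha,\qquad\delta\le\ell_0<\dots<\ell_n,\qquad\ell_k\in L_{\alpha_k},\qquad\alpha_{k+1}\in X_{\alpha_k}(\ell_k).$$

We also choose ordinals $b(\alpha,\beta)=b(\beta,\alpha)<\lambda^+$ for $\beta\le\alpha$. Our demands, for $\ell=h_\alpha(i)$, are:

- (D1) $(X_\alpha(\ell),\ell)$ is closed, and $\ell\notin L_\beta$ for all $\beta\in X_\alpha(\ell)$.
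- (D2) For each $A$ with levels $\le i$, some maximal antichain of $P_\alpha$ decides "$A\in\dot\Gamma_\alpha$" and consists of conditions living on $(X_\alpha(\ell),\ell)$.
- (D3) If a path from $\alpha$ and a path from $\beta$, both after $b(\alpha,\beta)$, end at the same time, then they end at the same coordinate.

Fact 3.9 makes these choices at $\alpha$ when $P_\alpha$ is $\lambda^+$-c.c. Fact 3.11 shows that $P_\gamma$ is $\lambda^+$-c.c. when they have been made below $\gamma$. So the induction goes through.

**3.8 Fact.** 1) Certification passes to larger preconditions.

2) If $p\in P_\gamma$ and $(X,\ell)$ is closed, then $p|(X,\ell)\in P_\gamma$. In particular $p|\ell\in P_\gamma$. Moreover, $p|h_\alpha(i)$ certifies $A_{e^p_\alpha}{\restriction}(i+1)$ at $\alpha$.

3) For $\alpha<\gamma$, $P_\alpha$ is a complete subforcing of $P_\gamma$, and $p{\restriction}\alpha$ is a reduction of $p$.

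4) The union of a short chain in $P_\gamma$ is its least upper bound.

5) A condition certifying $A$ at $\alpha$ forces $A\in\dot\Gamma_\alpha$. A condition forcing $A\in\dot\Gamma_\alpha$ has an extension certifying $A$ at $\alpha$.

6) Let $\ell=h_\alpha(i)$ and let $A$ have levels $\le i$. Suppose $r=r|\ell$, and some $s\ge r$ forces $A\in\dot\Gamma_\alpha$. Then some $r'=r'|\ell\ge r$ certifies $A$ at $\alpha$ and has $e^{r'}_\beta=e^r_\beta$ for all $\beta\notin X_\alpha(\ell)$.

7) Call $p$ *full* if $F_{e^p_\alpha}=\mathbf F^p[\alpha]$ for all $\alpha\in{\rm supp}(p)$. The full conditions are dense.

*Proof.* 1) is immediate. For 2), the witnesses $d$ which are needed live on the pair to which we restrict.

3) If $s\in P_\alpha$ extends $p{\restriction}\alpha$, append to $s$ the coordinates $\ge\alpha$ of $p$. By (1) this is a condition above both.

4) Use induction on $\gamma$. The union $p$ of the chain $\langle p_\nu\rangle$ is a precondition by 3.1(b). Let $i\in{\rm lev}(A_{e^p_\alpha})$ and $\ell=h_\alpha(i)$. By the induction hypothesis, (2) and (D1), $d=(p{\restriction}\alpha)|(X_\alpha(\ell),\ell)$ belongs to $P_\alpha$. It forces $A_{e^{p_\nu}_\alpha}{\restriction}(i+1)\in\dot\Gamma_\alpha$ for all large $\nu$, and so forces the same of the union.

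5) Ideals are closed under short chains, which gives the first statement. For the second, use (3) and (4) to meet the antichain of (D2) for $A{\restriction}(i+1)$, for each $i\in{\rm lev}(A)$.

6) By (5), we may assume $s$ certifies $A$. Take $s|(X_\alpha(\ell),\ell)$, which still certifies $A$, and put back $e^r_\beta$ for $\beta\notin X_\alpha(\ell)$. This is a condition by (1) and (2).

7) Apply 3.1(c) at each coordinate of the support. The models $A_{e^p_\alpha}$ do not change. $\square_{3.8}$

**3.9 Fact.** If $P_\alpha$ is $\lambda^+$-c.c., then for any $\mathbf s_\alpha,\dot\Gamma_\alpha$ we can satisfy (D1)–(D3) at $\alpha$.

*Proof.* Inductively, each $h_\beta$ enumerates the points of successor index of a club $D_\beta$. So $L_\beta\cap{\rm acc}(D_\beta)=\emptyset$.

For each $A$ fix a maximal antichain $I_A$ of $P_\alpha$ deciding "$A\in\dot\Gamma_\alpha$". Let $Z(\ell)$ be the least set such that $(Z(\ell),\ell)$ is closed and $Z(\ell)$ includes the supports of the members of $I_A$ whenever $A=A{\restriction}j$ for some $j<\ell$. For $\beta<\alpha$, let $Y_\beta(\ell)$ be the least set including $Z(\ell)\cup\{\beta\}$ such that $(Y_\beta(\ell),\ell)$ is closed. These are increasing continuous sequences of subsets of $\alpha$ of cardinality $\le\lambda$.

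For any such sequence $W$, a club of ordinals $\ell$ satisfies
$$(*)_W\qquad b(\varepsilon,\varepsilon')<\ell\ \text{ and }\ \ell\in{\rm acc}(D_\varepsilon)\quad\text{for all }\varepsilon,\varepsilon'\in W(\ell).$$
Let $E_\beta$ be such a club for $Y_\beta$. Let $E$ be such a club for $Z$, consisting of limit ordinals $\ell$ such that $d=d|\ell$ whenever $d\in I_A$ and $A=A{\restriction}j$ for some $j<\ell$.

As $|\alpha|<\mathfrak b_{\lambda^+}$, there are a club $D_\alpha\subseteq E$ and ordinals $b(\beta,\alpha)$ with $D_\alpha\setminus b(\beta,\alpha)\subseteq E_\beta$. Put $b(\alpha,\alpha)=0$, define $h_\alpha$ from $D_\alpha$, and let $X_\alpha(\ell)=Z(\ell)$. Then (D1) holds, and so does (D2), since $i+1<h_\alpha(i)$.

For (D3), let $\langle(\alpha_k,\ell_k):k\le n\rangle$ and $\langle(\beta_k,m_k):k\le n'\rangle$ be paths from $\alpha$ and from $\beta\le\alpha$, after $b(\alpha,\beta)$, with $\ell_n=m_{n'}$. If $\beta=\alpha$, assume by symmetry that $m_0\le\ell_0$.

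*Case 1: $\beta=\alpha$ and $m_0=\ell_0$.* Either $n=n'=0$, and we are done, or both are positive. In the latter case $\alpha_1,\beta_1\in Z(\ell_0)$, so $b(\alpha_1,\beta_1)<\ell_0$. Apply (D3) below $\alpha$ to the two tails.

*Case 2: not Case 1.* Let $W=Y_\beta$ if $\beta<\alpha$, and $W=Z$ if $\beta=\alpha$. Then $\ell_0$ satisfies $(*)_W$. Let $k$ be least with $m_k\ge\ell_0$. By closure, $\beta_k\in W(\ell_0)$. Hence $\ell_0\notin L_{\beta_k}$, so $m_k>\ell_0$, and therefore $n>0$. Now $\alpha_1\in W(\ell_0)$, so $b(\alpha_1,\beta_k)<\ell_0$. Apply (D3) below $\alpha$ to the tails starting at $\alpha_1$ and $\beta_k$. $\square_{3.9}$

**3.10 Fact.** Assume

- (a) $p\in P_\gamma$ is full, $r\in P_\gamma$, and $p|\delta\le r=r|\delta$;
- (b) $S\subseteq\gamma$, and $b(\alpha,\beta)\le\delta$ for all $\alpha,\beta\in S$;
- (c) $e^r_\beta=e^p_\beta|\delta$ for all $\beta\in{\rm supp}(p)\setminus S$.

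*Then* $p$ and $r$ are compatible.

*Proof.* Let $S_\delta=S$, take unions at limits, and put
$$S_{\ell+1}=S_\ell\cup\bigcup\{X_\alpha(\ell):\alpha\in S_\ell,\ \ell\in L_\alpha\}.$$
If $\alpha\in S_\ell$ and $\ell\in L_\alpha$, then $(\alpha,\ell)$ ends a path after $\delta$ from a member of $S$. So by (D3),

$(\dagger)$ at most one $\alpha\in S_\ell$ has $\ell\in L_\alpha$.

We choose increasing conditions $r_\ell$, for $\ell\ge\delta$, such that
$$p|\ell\le r_\ell=r_\ell|\ell,\qquad e^{r_\ell}_\beta=e^p_\beta|\ell\ \text{ for }\beta\in{\rm supp}(p)\setminus S_\ell.$$
Start with $r_\delta=r$ and take unions at limits. If $p$ occupies no node of time $\ell$, let $r_{\ell+1}=r_\ell$. Thus the chain is short, and for large $\ell$ we have $p,r\le r_\ell$. It remains to treat a time $\ell$ at which $p$ occupies a node.

*Step 1.* Suppose there is $\alpha\in S_\ell\cap{\rm supp}(p)$ with $\ell=h_\alpha(i)$ for some $i$. Let $t=t_\alpha(i)$ and $e=e^p_\alpha{\restriction}(i+1)$. By fullness, $F_e=F^p_t$.

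By 3.8(2),(5), $r_\ell$ forces that $A_e$ and $A_{e^{r_\ell}_\alpha}$ belong to $\dot\Gamma_\alpha$. So some extension of $r_\ell$ forces $A\in\dot\Gamma_\alpha$ for a particular $A$ above both, with levels $\le i$. Let $r'$ be given by 3.8(6). It leaves coordinate $\alpha$ unchanged and does not occupy $t$.

By 3.1(c), extend $e^{r'}_\alpha$ to $e'$ with $F_{e'}=F^{r'}_t$ and the same first component. By 3.4(3), there is $e''\ge e,e'$ with levels $\le i$ and $A_{e''}=A$. By 3.6(2), extend $\mathbf F^{r'}$ to $\mathbf F^1$ with $F^1_t=F_{e''}$. Let $D$ consist of $t$ and the nodes of time $<\ell$.

If there is no such $\alpha$, let $r'=r_\ell$ and $\mathbf F^1=\mathbf F^{r_\ell}$, and let $D$ consist of the nodes of time $<\ell$.

*Step 2.* In both cases $\mathbf F^1$ occupies only nodes of $D$, and $F^p_s\le F^1_s$ for $s\in D$. By 3.6(1), $\mathbf F^1$ and $\mathbf F^{p|(\ell+1)}$ have a common extension occupying only nodes of time $\le\ell$. This is the tree approximation of $r_{\ell+1}$. Its coordinates are:

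- $e''$ at $\alpha$, if $\alpha$ exists;
- $e^p_\beta|(\ell+1)$ at every other $\beta\in{\rm supp}(p)$ with $\ell\in L_\beta$;
- $e^{r'}_\beta$ elsewhere.

A coordinate $\beta$ of the second kind is outside $S_\ell$ by $(\dagger)$, and outside $X_\alpha(\ell)$ by (D1). Hence $e^{r'}_\beta=e^p_\beta|\ell$. It follows that $r_{\ell+1}$ is a precondition extending both $r'$ and $p|(\ell+1)$. Each of its coordinates is certified by one of these, so it is a condition. The induction demands hold, because $X_\alpha(\ell)\subseteq S_{\ell+1}$. $\square_{3.10}$

**3.11 Fact.** $P_\gamma$ satisfies the $\lambda^+$-c.c.

*Proof.* Suppose $\mathcal A$ is an antichain of $\lambda^+$ full conditions. For large $\theta$, take $N\prec H(\theta)$ of cardinality $\lambda$, closed under sequences of length $<\lambda$, including $\lambda$, and containing $\mathcal A$ and the construction so far. Let $\delta=N\cap\lambda^+$, so ${\rm cf}(\delta)=\lambda$. The set $D$ of nodes in $N$ is downward closed, and its members have time $<\delta$.

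Pick $p\in\mathcal A\setminus N$. By 3.1(a), $F^p_t\in N$ for $t\in D$. For $\alpha\in N\cap\gamma$ we have $e^p_\alpha|\delta=e^p_\alpha{\restriction}\delta\in N$, since its levels are bounded below $\delta$.

By closure and elementarity there is $q\in\mathcal A\cap N$ such that $F^q_t\ge F^p_t$ for all $t\in D$ occupied in $p$, and $e^q_\alpha\ge e^p_\alpha|\delta$ for all $\alpha\in{\rm supp}(p)\cap N$. By 3.1(b), the first inequality holds for all $t\in D$. The occupied nodes and the support of $q$ lie in $N$.

Use 3.6(1) to amalgamate $\mathbf F^q$ and $\mathbf F^{p|\delta}$. Add the coordinates $e^q_\alpha$ for $\alpha\in N$ and $e^p_\alpha|\delta$ for $\alpha\notin N$. By 3.8(1) this gives a condition $r=r|\delta$ above $q$ and $p|\delta$. Now 3.10, with $S=N\cap\gamma$, shows that $p$ and $q$ are compatible, a contradiction. $\square_{3.11}$

*End of the proof of 3.3.* Let $P=P_\chi$. It is $\lambda$-complete, $\lambda^+$-c.c. and of cardinality $\le\chi$, so it forces $2^\lambda\le\chi$.

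Each $\mathbb K$ has cardinality $\le\lambda^+$, and $\chi=\chi^{\lambda^+}$ is regular. So every subset of $\mathbb K$ in the extension appears at a stage $\alpha<\chi$. Being an ideal is absolute between these models, as no short chains are added. By the usual bookkeeping we arrange that every ideal of every $\mathbf s\in\mathcal S$ in $V^P$ is some $\Gamma_\alpha$, with $\mathbf s_\alpha=\mathbf s$.

To get $2^\lambda\ge\chi$, include in $\mathcal S$ the following system for pure sets. Its $\mathbb K$ consists of the small subsets of $\lambda^+\times\lambda$. Its $\mathbb E$ consists of the tuples $(A,F,{\rm id},\sigma)$ with $A\subseteq F$ and $\sigma:A\to2$. Both are ordered by inclusion. Use it at $\chi$ stages with the ideal of small subsets of $\{0\}\times\lambda$. By density, the resulting functions $\{0\}\times\lambda\to2$ are distinct.

Let $G\subseteq P$ be generic, and put $M_t=\bigcup_{p\in G}F^p_t$. Then $\|M_t\|\le\lambda$, and $s<t$ implies $M_s\le_{\mathbf K}M_t$. Fix $\mathbf s$ and well-order its nodes with heights nondecreasing. At each node $t$, amalgamate $M_t$ with the model built so far, over $\bigcup_{s<t}M_s$ (over $M_*$ at height $0$). We obtain $M^{\mathbf s}$ of cardinality $\le\lambda^+$ and embeddings $g_t:M_t\to M^{\mathbf s}$ which increase along the tree.

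It suffices to show that $f_\alpha=\bigcup_{p\in G}f_{e^p_\alpha}$ has domain $M_{\Gamma_\alpha}$. For then $\bigcup_ig_{t_\alpha(i)}\circ f_\alpha$ embeds $M_{\Gamma_\alpha}$ into $M^{\mathbf s_\alpha}$.

Suppose $p\Vdash A\in\dot\Gamma_\alpha$. After extending $p{\restriction}\alpha$, we may assume that $p$ certifies at $\alpha$ some $A^*\ge A,A_{e^p_\alpha}$. By 3.1(c) and 3.4(2), there is $e\ge e^p_\alpha$ with $F_e\ge\mathbf F^p[\alpha]$ and $A_e=A^*$. Applying 3.6(2) at a high enough node $t_\alpha(i)$, we get an extension of $p$ with $e$ at $\alpha$. By density we are done. $\square_{3.3}$

## §4 Applications

In each application the definition of $\mathbb K$ involves only small objects, so it is unchanged in a $\lambda$-complete extension. Hence the argument given for covering applies in any such extension.

**4.1 Definition.** Let $\tau$ be a finite vocabulary of unary and binary relations. Two distinct points of a $\tau$-structure are *adjacent* if some relation holds between them, in either order. Let $\mathcal F$ be a finite set of nonempty finite $\tau$-structures, in each of which any two distinct points are adjacent. Let $\mathbf K_{\mathcal F}$ be the class of $\tau$-structures into which no member of $\mathcal F$ embeds.

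This class is closed under free amalgams. The $K_n$-free graphs are an example.

**4.2 Lemma.** $\mathbf K_{\mathcal F}$ is covered by an embedding system.

*Proof.* Let $m\ge1$ bound the sizes of the members of $\mathcal F$. A *clique* is a nonempty set of at most $m$ pairwise adjacent points. A *$j$-pair* $(K,S)$ consists of a clique $K$ with levels $<j$ and a nonempty finite set $S$ with levels $\ge j$, such that each point of $K$ is adjacent to each point of $S$. A *copy of $K$ over $S$* is the image of $K$ under an embedding of $K\cup S$ fixing $S$ pointwise.

*The order $\mathbb K$.* It consists of all small levelled members of the class. Put $F\le F'$ if $F\subseteq F'$ and, for each $j$-pair $(K,S)$ of $F'$ with $S\subseteq F$, there is a copy of $K$ over $S$ in $F{\restriction}j$. Clauses 3.1(a),(b) hold, since pairs are finite.

*Covering.* For a levelled $G$ let $\Gamma=\{A\in\mathbb K:A\le G\}$. It is closed under restrictions and short chains, and on $\Gamma$ the order is inclusion. So we need only put each small set inside a member of $\Gamma$.

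For each finite $S\subseteq G$ and each isomorphism type over $S$ of a clique forming a pair with $S$, choose a representative with least top level. There are finitely many choices for each $S$. Close the given set under these choices. If $\lambda>\aleph_0$, the result is small. If $\lambda=\aleph_0$, each round after the first adds only points lying below some point added in the previous round. So the process stops after finitely many rounds.

*The order $\mathbb E$.* Its members are $e=(A,F,f,\Sigma)$ with $R:=f[A]\le F$ and $\Sigma$ as follows. Call the points of $F\setminus R$ *outside* points. A clique is *exposed* if it has an outside point at its top level.

To each exposed clique $Z$, with top level $j$, the side data $\Sigma$ attach at level $j$ a set $W_Z\subseteq R{\restriction}(j+1)$ and a small set $\Sigma(Z)$ of complete quantifier-free 1-types over $Z\cup W_Z$. We demand:

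- (i) every point of $R$ of level $>j$ which is adjacent to all of $Z$ realizes a member of $\Sigma(Z)$;
- (ii) for any nonempty finite $\Sigma_0\subseteq\Sigma(Z)$ there is an embedding $g:Z\to W_Z$ such that each type in $\Sigma_0$ relates its variable to $g(z)$ exactly as to $z$, for all $z\in Z$.

Put $e\le e'$ if the comparisons required in 3.1 hold, $R'\cap F=R$, and

- (iii) if $y\in R'\setminus R$ is adjacent to $x\in F\setminus R$, then $y$ has higher level than $x$.

Outside points remain outside in extensions, so this order is transitive. Clauses 3.1(a),(b) follow directly, as each demand concerns finitely many points at a time.

*Clause (c).* Given $F\le F^+$, we have $R\le F^+$. For a new exposed clique $Z$ with top level $j$, let $W_Z=R{\restriction}(j+1)$, and let $\Sigma(Z)$ be the set of types of the points in (i). Then (ii) follows from $R\le F^+$.

*Clause (d).* Let $e,e'$ and $A''$ be given, with $A''$ in the role of $A$. Extend $f\cup f'$ to a level preserving isomorphism $f''$ from $A''$ onto a structure $R''$, using fresh points at level $i$. Then
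$$F\cap F'=F{\restriction}i,\qquad R''\cap F=R,\qquad R''\cap F'=R'.$$
Let $F''=F\cup F'\cup R''$, with no further relations. So $F''{\restriction}i=F'$. "Outside" now means outside $R''$. Adjacent points lie together in one of the three parts. With (iii) for $e{\restriction}i\le e'$, this gives:

$(*)_1$ An outside point adjacent to a point of level $i$ belongs to $F$.

$(*)_2$ If $x\in F\setminus R$ is adjacent to $y\in R''\setminus R$, then $x\in F{\restriction}i$, $y\in R'$, and $y$ has higher level than $x$.

An exposed clique $Z$ of $F''$ lies in $F$ if its top level is $i$, and in $F'$ otherwise. So $\Sigma''=\Sigma\cup\Sigma'$ is defined on all exposed cliques, and it satisfies (ii).

We check (i). If $Z\subseteq F$, a point as in (i) is either in $R$, or by $(*)_2$ it is in $R'$ and $Z\subseteq F{\restriction}i$. So it realizes a member of $\Sigma(Z)$. If $Z\not\subseteq F$, no point of level $i$ is adjacent to all of $Z$. [Why? Otherwise, by $(*)_1$, all outside points of $Z$ are in $F$. Then a point of $Z\setminus F$ and a top outside point of $Z$ contradict $(*)_2$.] So (i) for $e'$ suffices.

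$(*)_3$ Let $K$ be a clique of $F''$ whose outside points all lie in $F$. Let $S\subseteq R''$ be finite, above $K$, with each of its points adjacent to all of $K$. Assume $S\ne\emptyset$ or $K\not\subseteq F$. Then $K$ has a copy over $S$ in $R''$ whose top level is at most that of $K$.

[Why? We may assume $K$ has outside points. Let $j$ be their highest level, and let $Z=K{\restriction}(j+1)$. By $(*)_2$, $Z\subseteq F$, and $Z$ is exposed. The set $(K\setminus Z)\cup S$ is a nonempty subset of $R''$ above level $j$, and its points are adjacent to all of $Z$. By (i) and (ii) we can move $Z$ into $W_Z$, fixing this set.]

Three things remain.

*$F''$ is in the class.* Let $K\subseteq F''$ be isomorphic to a member of $\mathcal F$. It lies in neither $F$ nor $F'$, so it has a point of level $i$. By $(*)_1$ its outside points lie in $F$. By $(*)_3$ it has a copy in $R''$, which is impossible.

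*$R''\le F''$.* Let $(K,S)$ be a $j$-pair with $S\subseteq R''$; then $K\subseteq F'$. If $S\subseteq R'$, use $R'\le F'$. Otherwise $S$ has a point of level $i$, and we use $(*)_1$ and $(*)_3$.

*$F\le F''$.* Let $(K,S)$ be a $j$-pair with $S\subseteq F$ and $K\not\subseteq F$. If $S\subseteq F{\restriction}i$, use $F{\restriction}i\le F'$. Otherwise, by $(*)_1$, the outside points of $K$ lie in $F$, so $K$ has a point in $R''\setminus R$. This point is below $S$, so $(*)_2$ gives $S\subseteq R$. By $(*)_3$ there is a copy of $K$ over $S$ in $R''{\restriction}j$. As $R\le R''$, there is one in $R{\restriction}j$.

Finally, $(*)_2$ gives (iii) for $e\le e''=(A'',F'',f'',\Sigma'')$. $\square_{4.2}$

Recall that $T^*_{\rm feq}$ is the model completion of the theory of equivalence relations $E_x$ on a set $Q$, indexed by the points $x$ of a set $P$.

**4.3 Lemma.** The class of three-sorted structures $(P,Q,C,g)$ with $g:P\times Q\to C$ is covered by an embedding system. If this class has a universal model in $\lambda^+$, then so does $T^*_{\rm feq}$.

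*Proof.* Let $\mathbb K$ consist of all small levelled structures, ordered by inclusion. Let $\mathbb E$ consist of all level preserving embeddings $f:A\to F$, with no side data. Put $e\le e'$ if $e'$ extends $e$ componentwise and $f'[A']\cap F=f[A]$. Clauses (a)–(c) are immediate.

For (d), form $F\cup F'\cup R''$ as in 4.2. The three parts meet in substructures, so their functions are compatible. Any pair on which $g$ is still undefined has a coordinate of level $i$. Give it a fresh value of level $i$.

Finite sets generate finite substructures. So the small substructures of a levelled model form an ideal whose union is that model.

For the last statement, define $yE_xz$ by $g(x,y)=g(x,z)$. Every indexed family of equivalence relations arises in this way, by taking $g(x,y)=(x,y/E_x)$. Extend the family obtained from a universal structure to a model of $T^*_{\rm feq}$ of the same cardinality, and use elimination of quantifiers. $\square_{4.3}$

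Now let $T$ be complete and NSOP$_1$. Write $a\downarrow_Mb$ for Kim-independence over a model $M$. Tuples may be infinite.

**4.4 Fact.** 1) [KR20] $\downarrow$ satisfies invariance, monotonicity, finite character, symmetry and extension, and Kim-forking equals Kim-dividing. If ${\rm tp}(a/Mb)$ is finitely satisfiable in $M$, then $a\downarrow_Mb$. If $a\downarrow_Mb$, then $a\cap b\subseteq M$.

2) (Independence theorem, [KR20].) If $a\equiv_Ma'$, $a\downarrow_Mb$, $a'\downarrow_Mc$ and $b\downarrow_Mc$, then some $a''\downarrow_Mbc$ has $a''\equiv_{Mb}a$ and $a''\equiv_{Mc}a'$.

3) (Transitivity, [KR21].) If $M\prec N$, $a\downarrow_MN$ and $a\downarrow_Nb$, then $a\downarrow_MNb$.

4) (Witnessing, [KR21].) If $\langle b_n:n<\omega\rangle$ is $Ma$-indiscernible and $b_n\downarrow_Mb_{<n}$ for all $n$, then $a\downarrow_Mb_0$.

5) ([KR21, Lemma 3.2].) If $M\prec N$, $b\downarrow_MN$ and $c\downarrow_MN$, then some $c'\equiv_Nc$ has $bc'\downarrow_MN$ and $b\downarrow_Nc'$.

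6) (Continuity, [KRS, §3].) If $\langle M_\nu\rangle$ is an increasing chain of elementary submodels of $N$ and $a\downarrow_{M_\nu}N$ for all $\nu$, then $a\downarrow_{\bigcup M_\nu}N$.

**4.5 Claim.** Take indices $k$ modulo $3$. Assume $M\prec B_k$, $B_k\prec N_k$, $B_{k+1}\prec N_k$, and $B_k\downarrow_MB_{k+1}$ in $N_k$. *Then* the three models $N_k$ can be embedded into one model, compatibly on the $B_k$, so that $N_k\downarrow_{B_{k+1}}N_{k+1}$ for every $k$.

*Proof.* Call a sequence *independent* over a model if each term is independent over it from the earlier terms.

*Step 1.* Fix $k$ and write $B=B_k$, $C=B_{k+1}$, $N=N_k$. We choose $(N^n,B^n)\equiv_C(N,B)$ for $n<\omega$, with
$$N^n\downarrow_CN^{<n},\qquad B^{\le n}\downarrow_MC.$$
Given the earlier terms, 4.4(5) provides $B^n\equiv_CB$ with $B^{\le n}\downarrow_MC$ and $B^n\downarrow_CB^{<n}$. By extension, move $B^n$ over $CB^{<n}$ so that $B^n\downarrow_CN^{<n}$. Then choose $N^n$ by symmetry and extension.

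The sequence $\bar B=\langle B^n\rangle$ satisfies $\bar B\downarrow_MC$. By transitivity it is independent over $M$. Let $p_k={\rm tp}(\bar B/M)$.

*Step 2.* Let $\bar C=\langle C^m\rangle$ realize $p_{k+1}$. Applying the independence theorem successively along $\bar C$, and then compactness, we find $\bar B'\downarrow_M\bar C$ with $\bar B'C^m\equiv_M\bar BC$ for all $m$. Let $q_k={\rm tp}(\bar B',\bar C/M)$.

One more application of the independence theorem gives $\bar B_0,\bar B_1,\bar B_2$ such that $(\bar B_k,\bar B_{k+1})$ realizes $q_k$ for each $k$. By Step 1 we can now choose models $N_k^{n,m}$ such that

- $(N_k^{n,m},B_k^n,B_{k+1}^m)\equiv_M(N_k,B_k,B_{k+1})$;
- for each $m$, the sequence $\langle N_k^{n,m}:n<\omega\rangle$ is independent over $B^m_{k+1}$.

*Step 3.* These two properties pass to subarrays. Together they are expressed by a partial type: given the first, the second says that $N_k^{<n,m}$ satisfies no formula over $N_k^{n,m}$ from a fixed list of Kim-forking ones. So by the product Ramsey theorem and compactness, we may assume that the type of
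$$(N_0^{n_0,n_1},\ N_1^{n_1,n_2},\ N_2^{n_2,n_0})$$
does not depend on $(n_0,n_1,n_2)$.

Fix $k$. The sequence $\langle N_k^{n,0}:n<\omega\rangle$ is independent over $B^0_{k+1}$, and its terms have the same type over $N_{k+1}^{0,0}$. Extracting a sequence indiscernible over $N^{0,0}_{k+1}$ preserves both properties. By witnessing, $N_{k+1}^{0,0}\downarrow_{B_{k+1}^0}N_k^{0,0}$. So the models $N_k^{0,0}$ are as required. $\square_{4.5}$

**4.6 Lemma.** If $T$ is complete and NSOP$_1$, and $|T|<\lambda$, then its class of models is covered by an embedding system.

*Proof.* Let $\mathbb K$ consist of all small levelled models. Put $F\le F'$ if
$$F\prec F'\quad\text{and}\quad F\downarrow_{F{\restriction}j}F'{\restriction}j\ \text{ for all }j.$$
Let $\mathbb E$ consist of the $(A,F,f)$ with $R:=f[A]\le F$, with no side data. Put $e\le e'$ if the comparisons required in 3.1 hold and
$$F{\restriction}j\downarrow_{R{\restriction}j}R'{\restriction}j\quad\text{for all }j.$$
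Both orders are transitive by 4.4(3).

Clause (a) follows from monotonicity and symmetry; note that $e{\restriction}j\le e$ uses $R\le F$. In clause (b), the union is an upper bound by finite character, and the least one by continuity. For a chain in $\mathbb E$, the union satisfies $R\le F$ because $R_\nu\le F_\nu\le F$ for all $\nu$. For (c), keep $A$ and $f$.

For (d), let $e,e',A''$ be given, and let $R''$ be a copy of $A''$ extending $R$ and $R'$. The models $R$, $R'$, $F{\restriction}i$ are pairwise independent over $R{\restriction}i$:

- $R,R'$ in $R''$, because $A\le A''$;
- $R',F{\restriction}i$ in $F'$, because $e{\restriction}i\le e'$;
- $F{\restriction}i,R$ in $F$, because $R\le F$.

By 4.5 we can amalgamate so that
$$F\downarrow_{F{\restriction}i}F',\qquad R''\downarrow_{R'}F',\qquad F\downarrow_RR''.$$
In each pair the two models intersect in the base. So we can take a small model $F''$ containing all three, keep the names of the points of $F\cup F'$, and place all other points at level $i$. Then $F''{\restriction}i=F'$.

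By transitivity and symmetry, the first independence and $F{\restriction}i\le F'$ give $F\le F''$. Likewise the second and $R'\le F'$ give $R''\le F''$. The third, with $e{\restriction}i\le e'$, gives $e\le e''$.

For covering, let $G$ be levelled and $\Gamma=\{A\in\mathbb K:A\le G\}$. It is closed under restrictions and, by continuity, under short chains. On $\Gamma$ the order is inclusion.

Expand $G$ by the relation "$x$ has lower level than $y$", with $M_*$ lowest. Let $A\supseteq M_*$ be any small elementary submodel of the expansion. For $j\in{\rm lev}(A)$, the set $G{\restriction}j$ is definable over $A$. Hence $A{\restriction}j\prec G{\restriction}j$, and ${\rm tp}(G{\restriction}j/A)$ is finitely satisfiable in $A{\restriction}j$. Thus $A\downarrow_{A{\restriction}j}G{\restriction}j$. For other $j$, pass to the next level of $A$; if there is none, then $A{\restriction}j=A$. So $A\in\Gamma$. Therefore $\Gamma$ is an ideal and $M_\Gamma=G$. $\square_{4.6}$

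**4.7 Conclusion.** Theorem 0.1 holds.

*Proof.* Up to renaming, there are countably many classes $\mathbf K_{\mathcal F}$ and at most $2^{<\lambda}=\lambda$ theories of cardinality $<\lambda$. A $\lambda$-complete forcing adds no new ones. Apply 3.3 to the systems of 4.2, 4.3 and 4.6. $\square_{4.7}$

**4.8 Discussion.** 1) The bound $1$ is obtained for both applications in [Sh457, §5] and for the simple theories treated in [Sh500]. Our axioms differ from those of the approximation families in [Sh457] and [DjSh614], and we do not claim the result for every such family.

2) Claim 2.1 limits chain condition methods, but it is not a theorem of ZFC about all models. We leave open whether a universal triangle-free graph in $\aleph_2$ is consistent with $2^{\aleph_0}>\aleph_2$. We also leave open whether 0.1(c) has an analogue in cardinals above $\lambda^+$.
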